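\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Commutant lifting in weighted Bergman spaces]{Commutant lifting in weighted Bergman spaces: Beurling-Lax subspaces and sharp Pick constants}
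\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutant lifting theorem holds for every shift-invariant subspace of the Hardy space, but not for every shift-invariant subspace of a weighted Bergman space. We show that, in finite multiplicity, all intertwiners associated with a Bergman shift-invariant subspace have bounded lifts if and only if the subspace is the range of an inner multiplier. In the scalar case we estimate the best lifting constant from both sides, with optimal orders of growth. We also find the exact constant in codimension $N$. In particular, positivity of the Pick matrix of the Bergman kernel at $N$ nodes yields an interpolant of supremum norm at most $\sqrt N$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

For a Hilbert space $\cY$, consider the Hardy space
$$
H^2(\cY)=\Big\{f(z)=\sum_{j\ge0}f_jz^j \colon \sum_{j\ge0}\|f_j\|_\cY^2<\infty\Big\}
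$$
on the unit disk $\D$, together with the operator $S$ of multiplication by $z$. Given a closed $S$-invariant subspace $\cM$, write $P$ for the orthogonal projection onto $\cM^\perp$ and $T=PS|_{\cM^\perp}$ for the compressed shift. We call a bounded operator $X\colon H^2(\cU)\to\cM^\perp$ an {\em intertwiner} if $XS=TX$. A {\em lift} of $X$ is a bounded analytic $\cL(\cU,\cY)$-valued function $\Phi$ such that $X=PM_\Phi$, where $M_\Phi$ is multiplication by $\Phi$. Four classical theorems describe this setting (see \cite{AM, Nik}).

\smallskip

{\bf (1)} By the Beurling-Lax-Halmos theorem, $\cM=\Theta H^2({\mathcal E})$ for a Hilbert space ${\mathcal E}$ and an {\em inner} function $\Theta$, that is, a bounded analytic function with isometric boundary values.

\smallskip

{\bf (2)} By the lifting theorem of Sz.-Nagy and Foias \cite{NF}, every intertwiner $X$ has a lift of norm $\|X\|$. This covers operators $\cN^\perp\to\cM^\perp$ which intertwine two compressed shifts, since these correspond to the intertwiners vanishing on $\cN$.

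\smallskip

{\bf (3)} For $\cY=\C$, every operator $Y$ commuting with $T$ equals $PM_\varphi|_{\cM^\perp}$ for some $\varphi\in H^\infty$ with $\|\varphi\|_\infty=\|Y\|$. This is the earlier theorem of Sarason \cite{Sarason}.

\smallskip

{\bf (4)} When $\cM$ is defined by $N$ simple zeros $z_1,\dots,z_N$, one obtains Pick's theorem: the values $w_1,\dots,w_N$ are taken at these nodes by a function of norm at most one if and only if $[(1-w_i\overline w_j)/(1-z_i\overline z_j)]\ge0$.

\smallskip

Now fix a real number $\nu>1$. Let $d\sigma$ be normalized area measure on $\D$, and put $d\sigma_\nu=(\nu-1)(1-|z|^2)^{\nu-2}d\sigma$. The weighted Bergman space $\cA_\nu(\cY)$ consists of the analytic $\cY$-valued functions for which
\begin{equation} \label{norm}
\|f\|^2=\int_\D\|f(z)\|^2d\sigma_\nu=\sum_{j\ge0}\beta_j\|f_j\|^2<\infty,
\qquad \beta_j=\binom{j+\nu-1}{j}^{-1}.
\end{equation}
Its reproducing kernel is $(1-z\overline\zeta)^{-\nu}I_\cY$. We abbreviate $\cA_\nu(\C)$ to $\cA_\nu$, so that $\cA_2$ is the ordinary Bergman space. From here on $S$, $P$, $T$, intertwiners and lifts refer to these spaces. For integer $\nu$ the operators $T^*$ are Agler's models for strongly stable hypercontractions \cite{Agler}.

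\smallskip

None of the four theorems carries over. The {\em index} $\dim(\cM\ominus z\cM)$ of an invariant subspace of $\cA_\nu$ can be arbitrary \cite{ABFP, Hed}, although for $\nu=2$ the space $\cM\ominus z\cM$ still generates $\cM$, by the theorem of Aleman-Richter-Sundberg \cite{ARS}. For $\cM=z^N\cA_\nu$, the intertwiner $f\mapsto f(0)z^{N-1}$ has norm $\beta_{N-1}^{1/2}$, which tends to zero, while each of its lifts has norm at least one. Thus the lifting theorem of Ball-Trent-Vinnikov \cite{BTV} for complete Pick kernels has no Bergman counterpart, even with a constant.

\smallskip

The search for a Bergman-space lifting theorem has followed two lines. One may replace the domain of the multiplier by a Hardy-type space, as in the lifting theorems of Shimorin \cite{Shimorin} and Deepak-Pradhan-Sarkar-Timotin \cite{DPST} and the Beurling-type theorems of \cite{BB, LMT}. Or one may keep the Bergman space and look for a further test which an individual operator must pass in order to have a contractive lift. For such criteria see Sultanic \cite{Sultanic}, Barik-Bhattacharjee-Das \cite{BBD} and Deepak-Sarkar \cite{DS}, and for the related use of families of Pick matrices see Davidson-Hamilton \cite{DH}. To our knowledge, this work leaves open the question of {\em for which subspaces $\cM$ every intertwiner has a lift, and at what cost in norm}.

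\smallskip

Our aim is to answer this question. We prove in Theorem \ref{T:main} that, for a nonzero invariant subspace $\cM\subset\cA_\nu(\C^d)$ of any index,
$$
\text{every intertwiner has a lift}\quad\Longleftrightarrow\quad
\cM=\Theta\cA_\nu(\C^r)\text{ for an inner function }\Theta.
$$
In other words, (1) and the bounded form of (2) hold for exactly the same subspaces. For $d=1$ these are the subspaces $B\cA_\nu$ with $B$ a finite product of interpolating Blaschke products. Among subspaces of index one, the same class is singled out by the bounded form of (3) (Theorem \ref{T:Sarason}). The restriction on the index is needed there: a subspace of index two can satisfy (3) with no loss of norm at all (Proposition \ref{P:index2}). We do not classify the higher-index subspaces with that weaker property, nor the subspaces of infinite codimension in infinite multiplicity.

\smallskip

In the scalar case the best lifting constant $\kappa(\cM)$ is governed by the largest ratio $\rho(\cM)$ between the solutions of the Bergman and the Hardy extremal problems for point evaluation on $\cM$ (see \eqref{rho}). Theorem \ref{T:constant} states that
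$$
\frac{\rho-1}{\sqrt\nu}\le\kappa\le1+\frac{8e\nu}{\nu-1}\,\rho\log\rho,
$$
and both orders of growth occur. Finally, if $\cM$ has codimension $N$, then every intertwiner has a lift with
$$
\|\Phi\|_\infty\le\binom{N+\nu-2}{N-1}^{1/2}\|X\|
$$
(Theorem \ref{T:finite}). So the example $z^N\cA_\nu$ above is exactly the worst one. This gives the sharp form of (4) for the Bergman kernels (Corollary \ref{C:Pick}).

\smallskip

Section \ref{S:CN} collects what we need on M\"obius invariance and Carleson-Newman Blaschke products. Section \ref{S:lower} gives a sharp lower bound for rational inner multipliers, which is used in Section \ref{S:gram} to compare Hardy and Bergman observability gramians. In Section \ref{S:kernel} we extract a Carleson measure from the reproducing kernel of an invariant subspace. The lifting theorems are proved in Section \ref{S:lift}, and Section \ref{S:ex} contains two examples built from interpolating and sampling sequences.

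\section{M\"obius invariance and Carleson-Newman Blaschke products} \label{S:CN}

Since $\beta_{j+1}/\beta_j=(j+1)/(j+\nu)$ increases with $j$, formula \eqref{norm} gives
\begin{equation} \label{shift}
\|zf\|^2\ge\frac1\nu\|f\|^2+\frac{\nu-1}{\nu(\nu+1)}\left(\|f\|^2-\|f(0)\|^2\right).
\end{equation}
It also shows that $S^{*k}\to0$ strongly and that $\|S^*f\|<\|f\|$ for $f\ne0$. The bounded operators $\cA_\nu(\cU)\to\cA_\nu(\cY)$ which commute with multiplication by $z$ are the operators $M_\Phi$ with $\Phi$ bounded and analytic. Approximating $h\in H^\infty$ by its Fej\'er means, we see that $h\cM\subset\cM$ for every invariant subspace, and that $X(hf)=P(h\cdot Xf)$ for every intertwiner.

For $a\in\D$ set
$$
b_a(z)=\frac{a-z}{1-\overline az},\qquad
e_a(z)=\frac{(1-|a|^2)^{\nu/2}}{(1-\overline az)^\nu},\qquad
U_af=e_a\cdot(f\circ b_a),
$$
and $D(a,t)=\{z\colon|b_a(z)|<t\}$. Here $e_a$ is the normalized kernel function, and $U_a$ is a unitary involution with $U_aM_\Phi U_a=M_{\Phi\circ b_a}$. Therefore $\cM_a:=U_a\cM$ is invariant whenever $\cM$ is. The map $X\mapsto U_aXU_a$ is an isometric bijection from the intertwiners for $\cM$ onto those for $\cM_a$, under which a lift $\Phi$ becomes $\Phi\circ b_a$.

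A {\em Carleson-Newman Blaschke product} is a finite (possibly empty) product of interpolating Blaschke products. The next lemma is well known \cite{Hor, MS}.

\begin{lemma} \label{L:division}
If $B$ is a Carleson-Newman Blaschke product, then there is a constant $c$ such that $\|f\|\le c\|Bf\|$ for every function $f$ analytic on $\D$.
\end{lemma}

\begin{proof}
We may assume that $B$ is interpolating, with zeros $z_j$. Choose $\varepsilon>0$ so that the disks $D(z_j,2\varepsilon)$ are disjoint. By subharmonicity of $|U_{z_j}f|^2$, the integral of $|f|^2d\sigma_\nu$ over $D(z_j,\varepsilon)$ is at most a fixed multiple of the integral over $D(z_j,2\varepsilon)\setminus D(z_j,\varepsilon)$. Since $|B|$ is bounded below off the disks $D(z_j,\varepsilon)$, the result follows.
\end{proof}

The following is a matrix form of a theorem of Tolokonnikov \cite{Tol} on ideals of $H^\infty$. We derive it directly from the corona theorem.

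\begin{lemma} \label{L:Tol}
Let $\Theta$ be a bounded analytic $d\times r$ matrix function. Suppose that, for some constant $K$,
\begin{equation} \label{test}
\|F(0)\|\le K\|(\Theta\circ b_a)F\|\quad\text{for all } a\in\D\text{ and }F\in H^\infty(\C^r).
\end{equation}
Then there exist a bounded analytic $r\times d$ matrix function $L$ and a Carleson-Newman Blaschke product $B$ such that $L\Theta=BI_r$.
\end{lemma}

\begin{proof}
Scale $\Theta$ so that $\|\Theta\|_\infty\le1$. Let $\Delta_i=\det(\Pi_i\Theta)$ be its $r\times r$ minors, where $\Pi_i$ selects $r$ rows. We claim that, for some $c>0$, every disk $D(a,\frac14)$ meets one of the sets $W_i=\{|\Delta_i|\ge c\}$. Otherwise a sequence $\Theta\circ b_{a_n}$ converges locally uniformly to a function $\Theta_\infty$ of rank less than $r$ everywhere. Cramer's rule gives a nonzero $F\in H^\infty(\C^r)$ with $\Theta_\infty F=0$, and after division by a power of $z$ we have $F(0)\ne0$. By dominated convergence this contradicts \eqref{test}.

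Discard the indices for which $W_i$ is empty. Let $Z_i$ consist of those zeros of $\Delta_i$, counted with multiplicity, which lie in $D(w,\frac12)$ for some $w\in W_i$. If $\zeta'\in Z_i$ and $w$ is such a point for $\zeta'$, then
$$
\sum_{\zeta\in Z_i}(1-|b_{\zeta'}(\zeta)|^2)\le3\sum_{\zeta\in Z_i}(1-|b_w(\zeta)|^2)
\le6\log\frac1{|\Delta_i(w)|}\le6\log\frac1c.
$$
Hence $Z_i$ is a finite union of separated sequences, and by the same inequality each of them satisfies Carleson's interpolation condition. So the Blaschke product $B_i$ with zeros $Z_i$ is Carleson-Newman.

The function $g_i=\Delta_i/B_i$ is bounded by one. For $w\in W_i$ it has no zeros in $D(w,\frac12)$ and satisfies $|g_i(w)|\ge c$. Harnack's inequality gives $|g_i|\ge c^3$ on $D(w,\frac14)$. These disks cover $\D$ as $i$ and $w$ vary, so the corona theorem provides $h_i\in H^\infty$ with $\sum h_ig_i=1$. We may now take
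$$
B=\prod_iB_i,\qquad L=\sum_ih_i\,\frac{B}{B_i}\,\operatorname{adj}(\Pi_i\Theta)\,\Pi_i. \qedhere
$$
\end{proof}

\section{Lower bounds for rational inner multipliers} \label{S:lower}

Let $d\tau=(1-|z|^2)^{-2}d\sigma$ be hyperbolic area, so that $\tau(\{|z|<r\})=r^2/(1-r^2)$. We use the Faber-Krahn inequality of Ramos-Tilli \cite[Theorem 3.1]{RT} (see also Kulikov \cite{Kulikov}): if $\Omega\subset\D$ is measurable and $\tau(\Omega)\le\tau(\{|z|<r\})$, then
\begin{equation} \label{FK}
\int_\Omega|f|^2d\sigma_\nu\le\sigma_\nu(\{|z|<r\})\,\|f\|^2\quad\text{for all } f\in\cA_\nu.
\end{equation}
We also need the hyperbolic version of P\'olya's inequality for lemniscates, due to Fryntov-Rossi \cite{FR}. A short proof is included.

\begin{lemma} \label{L:Polya}
If $B$ is a Blaschke product of degree $m\ge1$ and $0<t<1$, then
$\tau(\{|B|<t\})\le\tau(\{|z|^m<t\})$.
\end{lemma}

\begin{proof}
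Put $s(t)=\tau(\{|B|<t\})$ and $\ell(t)=\int_{|B|=t}(1-|z|^2)^{-1}|dz|$. For all but finitely many $t$,
$$
s'(t)=\frac1\pi\int_{|B|=t}\frac{|dz|}{|B'|(1-|z|^2)^2},\qquad
\int_{|B|=t}|B'|\,|dz|=2\pi mt.
$$
The hyperbolic isoperimetric inequality and the Cauchy-Schwarz inequality give
$$
4\pi^2s(1+s)\le\ell^2\le2\pi^2mt\,s'.
$$
Thus the negative increasing function $\log\frac{s}{1+s}$ has derivative at least $2/(mt)$. Integration over $(t,1)$ yields $\frac{s(t)}{1+s(t)}\le t^{2/m}$, which is the assertion.
\end{proof}

For a Blaschke product with a single (multiple) zero, the inequality \eqref{lower} below is contained in the work of Llinares-Vukoti\'c \cite{LV}.

\begin{proposition} \label{P:lower}
Let $\Theta$ be a rational inner $d\times d$ matrix function whose determinant has degree $m$. Then
\begin{equation} \label{lower}
\|\Theta f\|^2\ge\beta_m\|f\|^2\quad\text{for all } f\in\cA_\nu(\C^d).
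\end{equation}
Moreover, $\Theta\cA_\nu(\C^d)$ has codimension $m$, and $\|M_\Theta^*g\|^2\ge\beta_m\|g\|^2$ for every $g$ in this subspace.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. Let $m\ge1$ and $B=\det\Theta$. The singular values of $\Theta(z)$ are at most one, so each is at least $|B(z)|$. It therefore suffices to prove \eqref{lower} for $B$ and scalar $f$. By Lemma \ref{L:Polya} and \eqref{FK},
$$
\|Bf\|^2=\int_0^12t\int_{\{|B|\ge t\}}|f|^2d\sigma_\nu\,dt
\ge\|f\|^2\int_0^12t\,\sigma_\nu(\{|z|^m\ge t\})\,dt=\beta_m\|f\|^2.
$$
Up to a unitary constant, $\Theta$ is a product of $m$ Blaschke-Potapov factors $I-\Pi+b_a\Pi$, with $\Pi$ a projection of rank one. Multiplication by such a factor is injective with range of codimension one, which gives the codimension. Finally, if $g=\Theta f$, then
$\|g\|^2=\langle M_\Theta^*g,f\rangle\le\beta_m^{-1/2}\|M_\Theta^*g\|\,\|g\|$.
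\end{proof}

\section{Observability gramians and Stein equations} \label{S:gram}

In this section $\cX$ is a Hilbert space of finite dimension $N\ge1$, and $A\in\cL(\cX)$ has spectral radius less than one. For $C\in\cL(\cX,\cY)$ we use the observability operator and gramian
$$
\cO_{\nu,C,A}\,x=\sum_{j\ge0}\beta_j^{-1}(CA^jx)z^j,\qquad
\cG_{\nu,C,A}=\cO_{\nu,C,A}^*\cO_{\nu,C,A}=\sum_{j\ge0}\beta_j^{-1}A^{*j}C^*CA^j.
$$
These objects, and the representation of $S^*$-invariant subspaces as ranges of observability operators, are studied for integer $\nu$ by Ball-Bolotnikov \cite{BB}. The classical gramian $\cG_{1,C,A}$ is obtained by taking all $\beta_j$ equal to one. The pair $(C,A)$ is {\em observable} if $\bigcap_j\operatorname{Ker}CA^j=\{0\}$, in which case both gramians are invertible.

Let $\Phi(z)=\sum\Phi_jz^j$ be bounded, with values in $\cL(\cU,\cY)$, and let $E\in\cL(\cX,\cU)$. From $\langle\cO_{\nu,C,A}x,z^ky\rangle=\langle CA^kx,y\rangle$ we get
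\begin{equation} \label{interp}
M_\Phi^*\cO_{\nu,C,A}=\cO_{\nu,E,A}\quad\Longleftrightarrow\quad \sum_{j\ge0}\Phi_j^*CA^j=E.
\end{equation}
The condition on the right does not involve $\nu$. It can be solved by the classical unitary completion argument (compare \cite{AM, BGR}), which we repeat in order to keep track of the degree.

\begin{lemma} \label{L:completion}
Let $C,E\in\cL(\cX,\C^d)$, and suppose that $\cG_{1,C,A}-\cG_{1,E,A}$ is positive semidefinite of rank $m$. Then $\sum\Theta_j^*CA^j=E$ for some rational inner $d\times d$ matrix function $\Theta(z)=\sum\Theta_jz^j$ with $\deg\det\Theta\le m$.
\end{lemma}

\begin{proof}
Write the difference of the gramians as $W^*W$ with $W\colon\cX\to\C^m$. Subtracting their Stein equations gives $W^*W+E^*E=A^*W^*WA+C^*C$. So there is a unitary matrix $\left[\begin{smallmatrix}\bA&\bB\\ \bC&\bD\end{smallmatrix}\right]$ on $\C^m\oplus\C^d$ such that
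$$
\bA^*WA+\bC^*C=W,\qquad \bB^*WA+\bD^*C=E.
$$
Its transfer function $\Theta(z)=\bD+z\bC(I-z\bA)^{-1}\bB$ is rational and inner. Iterating the first equation gives $W=\sum\bA^{*j}\bC^*CA^j$, and the second then becomes $\sum\Theta_j^*CA^j=E$. Finally,
$$
\det\Theta(z)=\frac{1}{\det(I-z\bA)}\det\begin{bmatrix}I-z\bA&-z\bB\\ \bC&\bD\end{bmatrix}
$$
is a quotient of polynomials of degree at most $m$.
\end{proof}

\begin{theorem} \label{T:gram}
Let $(C,A)$ be observable, and suppose that $\cG_{\nu,E,A}\le\cG_{\nu,C,A}$. Then
$$
\cG_{1,E,A}\le\beta_{N-1}^{-1}\,\cG_{1,C,A},
$$
and the conditions in \eqref{interp} hold for some $\Phi$ with $\|\Phi\|_\infty\le\beta_{N-1}^{-1/2}$.
\end{theorem}

\begin{proof}
We may assume that $E\ne0$. Take partial isometries $J_1\colon\cY\to\C^N$ and $J_2\colon\cU\to\C^N$ with initial spaces $\operatorname{Ran}C$ and $\operatorname{Ran}E$. Replacing $C,E$ by $J_1C,J_2E$ leaves the gramians unchanged, and a solution $\Phi$ of the new problem gives the solution $J_1^*\Phi J_2$ of the old one. So we may take $\cU=\cY=\C^N$.

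Let $\lambda>0$ be the least number with $\cG_{1,E,A}\le\lambda^2\cG_{1,C,A}$. The difference $\cG_{1,C,A}-\cG_{1,E/\lambda,A}$ is positive semidefinite and singular. By Lemma \ref{L:completion} and \eqref{interp}, there is a rational inner $\Theta$ with $m=\deg\det\Theta\le N-1$ and
$$
M_\Theta^*\cO_{\nu,C,A}=\lambda^{-1}\cO_{\nu,E,A}.
$$
The range of $\cO_{\nu,C,A}$ has dimension $N$, while the range of $M_\Theta$ has codimension $m<N$. They therefore have a nonzero vector $g=\cO_{\nu,C,A}x$ in common. By Proposition \ref{P:lower} and the hypothesis,
$$
\beta_{N-1}\|g\|^2\le\beta_m\|g\|^2\le\|M_\Theta^*g\|^2
=\lambda^{-2}\langle\cG_{\nu,E,A}x,x\rangle\le\lambda^{-2}\|g\|^2.
$$
Hence $\lambda^2\le\beta_{N-1}^{-1}$, and $\Phi=\lambda\Theta$ is the required function.
\end{proof}

\section{Reproducing kernels of invariant subspaces and Carleson measures} \label{S:kernel}

Let $\cM\ne\{0\}$ be an invariant subspace of $\cA_\nu$, and put $P_\cM=I-P$. The {\em majorization function} of Aleman-Richter-Sundberg \cite{ARS2} is
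$$
\gamma(a)=\|P_\cM e_a\|=\sup\left\{(1-|a|^2)^{\nu/2}|g(a)|\colon g\in\cM,\ \|g\|\le1\right\}.
$$
By Beurling's theorem $\cM\cap H^2=\theta H^2$, where $\theta$ is inner or zero. The corresponding supremum for $\theta H^2$ in the Hardy norm is $|\theta(a)|$. We define
\begin{equation} \label{rho}
\rho=\rho(\cM)=\inf\{K\colon\gamma\le K|\theta|\text{ on }\D\}\in[1,\infty].
\end{equation}

For the rest of this section we assume that $\cM=\theta\cA_\nu$, where $\theta$ is a Carleson-Newman Blaschke product. The Berezin transform $\widetilde Y(a)=\langle Ye_a,e_a\rangle$ of an operator $Y$ on $\cA_\nu$ is real analytic, and
\begin{equation} \label{Berezin}
(U_aYU_a)^{\sim}=\widetilde Y\circ b_a,\qquad \dbar\widetilde Y(0)=\nu\langle Yz,1\rangle.
\end{equation}
By Lemma \ref{L:division} we have $P_\cM=M_\theta(M_\theta^*M_\theta)^{-1}M_\theta^*$. It follows that
\begin{equation} \label{w}
\gamma^2=|\theta|^2e^w,\qquad 0\le w\le2\log\rho<\infty,
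\end{equation}
where $e^w$ is the Berezin transform of $(M_\theta^*M_\theta)^{-1}$. Passing from $\cM$ to $\cM_a$ replaces $\theta$, $\gamma$ and $w$ by their compositions with $b_a$.

Bounded potentials of a curvature defect also occur in the similarity theory of Douglas-Kwon-Treil \cite{DKT}. What we need is a lower bound for the defect of $\cM$.

\begin{lemma} \label{L:curv}
Under the above assumptions:
\begin{enumerate}
\item $-(1-|z|^2)^2\,\partial\dbar w\ge\frac{\nu-1}2(1-\gamma^2)$ on $\D$.
\item For every $h\in H^1$,
$$
\int_\D|h|\,\frac{1-\gamma^2}{1-|z|^2}\,d\sigma\le\frac{4e\log\rho}{\nu-1}\,\|h\|_{H^1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
By continuity and M\"obius invariance it is enough to treat the point $z=0$ when $\theta(0)\ne0$. We use the decomposition $\cM=\bigoplus_{k\ge0}(z^k\cM\ominus z^{k+1}\cM)$, as in \cite[Section 7]{BB}. The $k$-th summand is spanned by a unit vector $z^kG_k$ with $G_k\in\cM$. On the diagonal, the reproducing kernel of $\cM$ is therefore
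$$
\frac{\gamma(z)^2}{(1-|z|^2)^\nu}=|G_0(z)|^2+|z|^2|G_1(z)|^2+O(|z|^4).
$$
Here $|G_0(0)|=\gamma(0)>0$ and $|G_1(0)|\le\gamma(0)\|G_1\|$. Taking logarithms, we find
$$
\partial\dbar w(0)+\nu=\frac{|G_1(0)|^2}{|G_0(0)|^2}\le\|G_1\|^2.
$$
Put $x=1-\gamma(0)^2\in[0,1]$. Since $\|zG_1\|=1$, inequality \eqref{shift} gives
$$
\|G_1\|^2\le\frac{\nu}{1+\frac{\nu-1}{\nu+1}x}\le\nu-\frac{\nu-1}2x.
$$
The last step holds by convexity, with equality at $x=0$ and $x=1$.
\end{proof}

\begin{proof}[Proof of (2)]
This is Uchiyama's argument (see \cite[Appendix 3]{Nik}). If $\rho=1$, then $w=0$, and (1) gives $\gamma=1$. Otherwise $s=-w/(2\log\rho)$ is subharmonic with values in $[-1,0]$. For $f\in H^2$ we have
$$
\partial\dbar(e^s|f|^2)=e^s\left(|f|^2\partial\dbar s+|f'+f\partial s|^2\right)\ge e^{-1}|f|^2\partial\dbar s.
$$
Green's formula on the disks $|z|<r$, with $r\to1$, yields
$$
\int_\D|f|^2\,\partial\dbar s\,\log\frac1{|z|^2}\,d\sigma\le e\|f\|_{H^2}^2.
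$$
Since $\log|z|^{-2}\ge1-|z|^2$, part (1) gives the assertion for $h=f^2$. The general case follows from Riesz factorization and the Cauchy-Schwarz inequality.
\end{proof}

The next estimate follows the Carleson-H\"ormander scheme of correcting a smooth interpolant \cite[Chapter VIII]{Garnett}. Our smooth interpolant is a product of two Berezin transforms.

\begin{proposition} \label{P:dist}
Under the above assumptions, every $\varphi\in H^\infty$ satisfies
$$
\dist(\varphi,\theta H^\infty)\le\Big(1+\frac{8e\nu}{\nu-1}\,\rho\log\rho\Big)\|PM_\varphi\|.
$$
\end{proposition}

\begin{proof}
Regard $X=PM_\varphi$ as an operator on $\cA_\nu$, and assume that $\|X\|\le1$. Set
$$
V=\widetilde P\,\widetilde X=(1-\gamma^2)\widetilde X,
$$
so that $|V|\le1$. With $Y=(M_\theta^*M_\theta)^{-1}M_\theta^*M_\varphi$ we have $\widetilde X=\varphi-\theta\widetilde Y$. By \eqref{w},
$$
V=\varphi+\theta v,\quad\text{where}\quad v=-\widetilde Y-\overline\theta e^w\widetilde X\quad\text{is smooth on }\D.
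$$

We first estimate $\dbar V$ at the origin. Since $Xz=P(z\cdot X1)$ and $z\cdot X1$ vanishes at $0$,
$$
\langle Xz,1\rangle=\langle z\cdot X1,P1\rangle=-\langle z\cdot X1,P_\cM1\rangle.
$$
So \eqref{Berezin} gives $|\dbar\widetilde X(0)|\le\nu\gamma(0)\|X1\|\le\nu\gamma(0)$. The same computation for $P$ gives $|\dbar\widetilde P(0)|\le\nu\gamma(0)\|P1\|$. Also $|\widetilde X(0)|=|\langle X1,P1\rangle|\le\|P1\|$, and $\widetilde P(0)=\|P1\|^2=1-\gamma(0)^2$. Thus $|\dbar V(0)|\le2\nu\gamma(0)(1-\gamma(0)^2)$. Apply this to each $\cM_a$, and use $\dbar V=\theta\,\dbar v$ and $\gamma\le\rho|\theta|$, to obtain
\begin{equation} \label{dbarv}
|\dbar v|\le2\nu\rho\,\frac{1-\gamma^2}{1-|z|^2}\quad\text{on }\D.
\end{equation}

Let $\theta_n$ be a finite subproduct of $\theta$. By duality, $\dist(\varphi,\theta_nH^\infty)$ is the supremum of the moduli of
$$
I(h)=\frac1{2\pi i}\int_{|z|=r}\frac{\varphi h}{\theta_n}\,dz
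$$
over polynomials $h$ with $\|h\|_{H^1}\le1$, where $r<1$ is any radius enclosing the zeros of $\theta_n$. By Stokes' formula,
$$
I(h)=\frac1{2\pi i}\int_{|z|=r}\frac{Vh}{\theta_n}\,dz-\int_{|z|<r}\frac{\theta}{\theta_n}\,h\,\dbar v\,d\sigma.
$$
As $r\to1$, the modulus of the first term has upper limit at most one. By \eqref{dbarv} and Lemma \ref{L:curv}, the modulus of the second is at most $\frac{8e\nu}{\nu-1}\rho\log\rho$. This proves the bound for $\theta_n$, and a normal families argument gives it for $\theta$.
\end{proof}

\section{Commutant lifting theorems for $\cA_\nu$} \label{S:lift}

\subsection{Intertwiners and Beurling-Lax representations}

Let $\cM\ne\{0\}$ be an invariant subspace of $\cA_\nu(\C^d)$. Its intersection with the Hardy space is closed in the Hardy norm, so
\begin{equation} \label{Theta}
\cM\cap H^2(\C^d)=\Theta H^2(\C^r)
\end{equation}
for an inner function $\Theta$. For the moment we allow $r=0$. The corresponding function for $\cM_a$ is $\Theta\circ b_a$.

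Each $g\in\cM$ gives an operator $X_g\colon\cA_\nu\to\cM^\perp$ by the formula
\begin{equation} \label{Xg}
X_gf=P\,\frac{f\,g(0)-f(0)\,g}{z}.
\end{equation}
It is an intertwiner, because $X_g(zf)$ and $TX_gf$ both equal $P(f\,g(0))$. The numerator in \eqref{Xg} equals $(f-f(0))g(0)-f(0)(g-g(0))$, and so has norm at most $\|f\|\,\|g\|$ by the Cauchy-Schwarz inequality. By \eqref{shift}, $\|X_g\|\le\sqrt\nu\|g\|$. These operators alone decide whether lifting is possible.

\begin{lemma} \label{L:necessity}
Let $\cM$ and $\Theta$ be as in \eqref{Theta}.
\begin{enumerate}
\item Suppose that, for every $a\in\D$ and $g\in\cM_a$, the intertwiner $X_g$ for $\cM_a$ has a lift of norm at most $\kappa\|X_g\|$. Put $K=1+\sqrt\nu\,\kappa$. Then every $g\in\cM$ has the form $g=\Theta f$, where $f$ is analytic on $\D$ and
\begin{equation} \label{growth}
(1-|a|^2)^{\nu/2}\|f(a)\|\le K\|g\|\quad\text{for all } a\in\D.
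\end{equation}
\item Suppose that the conclusion of {\rm(1)} holds for some $K$. Then $\cM=\Theta\cA_\nu(\C^r)$, and $L\Theta=BI_r$ for a bounded analytic $L$ and a Carleson-Newman Blaschke product $B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
Let $g\in\cM$, and let $\varphi\in H^\infty(\C^d)$ be a lift of $X_g$ with $\|\varphi\|_\infty\le\sqrt\nu\,\kappa\|g\|$. Evaluating $PM_\varphi=X_g$ at $f=1$ shows that $\varphi-(g(0)-g)/z\in\cM$. Therefore the function $h=g(0)-z\varphi$ satisfies
$$
g-h\in z\cM,\qquad \|h\|_\infty\le K\|g\|.
$$
In particular $h\in\cM$. By \eqref{Theta}, $h=\Theta\psi$ with $\|\psi\|_\infty=\|h\|_\infty$. Put $u_0=\psi(0)$. Since $\Theta(\psi-u_0)\in z\cM$, we arrive at
$$
g=\Theta u_0+zg_1,\qquad g_1\in\cM,\qquad\|u_0\|\le K\|g\|.
$$
By \eqref{shift}, $\|g_1\|\le R\|g\|$, where $R=\sqrt\nu(1+K)$. Repeating the step gives
$$
g=\Theta\sum_{j<k}u_jz^j+z^kg_k,\qquad\|u_j\|\le KR^j\|g\|,\qquad\|g_k\|\le R^k\|g\|.
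$$
Hence $g=\Theta f$ on the disk $|z|<1/R$, with $f$ analytic there and $\|f(0)\|\le K\|g\|$. In particular $r\ge1$.

The same argument for $U_ag\in\cM_a$ gives $U_ag=(\Theta\circ b_a)F$ near $0$, with $\|F(0)\|\le K\|g\|$. Thus $g=\Theta f$ near $a$, where $f=e_a\cdot(F\circ b_a)$ satisfies \eqref{growth} at the point $a$. As $\Theta(z)$ is injective off a discrete set, these local solutions agree on overlaps.
\end{proof}

\begin{proof}[Proof of (2)]
For $F\in H^\infty(\C^r)$ the function $g=\Theta U_aF$ belongs to $\cM$, and $\|g\|=\|(\Theta\circ b_a)F\|$. For this $g$, inequality \eqref{growth} at the point $a$ is \eqref{test}. So Lemma \ref{L:Tol} provides $L$ and $B$. If now $g=\Theta f$ is any element of $\cM$, then $Bf=Lg\in\cA_\nu(\C^r)$, and hence $f\in\cA_\nu(\C^r)$ by Lemma \ref{L:division}. The inclusion $\Theta\cA_\nu(\C^r)\subset\cM$ follows from \eqref{Theta} and the density of polynomials.
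\end{proof}

\begin{theorem} \label{T:main}
Let $\nu>1$ and $d<\infty$, and let $\cM\ne\{0\}$ be a closed $S$-invariant subspace of $\cA_\nu(\C^d)$. The following are equivalent:
\begin{enumerate}
\item For every Hilbert space $\cU$, every intertwiner $\cA_\nu(\cU)\to\cM^\perp$ has a lift.
\item Every intertwiner $\cA_\nu\to\cM^\perp$ has a lift.
\item $\cM=\Theta\cA_\nu(\C^r)$ for some $r\le d$ and some inner function $\Theta$.
\item $S|_\cM$ is similar to the shift on $\cA_\nu(\C^r)$ for some finite $r$.
\item $\cM=\Theta\cA_\nu(\C^r)$ for a bounded analytic $\Theta$ which satisfies $L\Theta=BI_r$, with $L$ bounded analytic and $B$ a Carleson-Newman Blaschke product.
\end{enumerate}
For $d=1$ these conditions hold if and only if $\cM=B\cA_\nu$ for a Carleson-Newman Blaschke product $B$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\varphi\mapsto PM_\varphi$ maps $H^\infty(\C^d)$ onto the Banach space of intertwiners. The open mapping theorem gives a constant $\kappa$ such that each $X$ has a lift of norm at most $\kappa\|X\|$, and the same constant serves for every $\cM_a$. Lemma \ref{L:necessity} now gives (3). Under (3), $M_\Theta$ is a bounded bijection onto $\cM$, so (4) holds. A similarity as in (4) is a multiplication operator $M_\Theta$ which is bounded below and has range $\cM$. The operators $M_{\Theta\circ b_a}=U_aM_\Theta U_a$ have the same lower bound, so \eqref{test} holds, and Lemma \ref{L:Tol} gives (5).

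\smallskip

To prove that (5) implies (1), write $\cA^k$ for $\cA_\nu(\C^k)$ and identify $\cM^\perp$ with $\cA^d/\cM$. By a module map we mean a bounded operator which commutes with multiplication by $z$. We first claim that every module map $Y\colon\cA_\nu(\cU)\to\cA^r/B\cA^r$ has a lift.

Suppose that $B$ is interpolating, with zeros $z_j$. The bounded map $f\mapsto(Yf)(z_j)$ vanishes on $(z-z_j)\cA_\nu(\cU)$, so $(Yf)(z_j)=W_jf(z_j)$ for some $W_j\in\cL(\cU,\C^r)$. Taking $f=e_{z_j}u$ shows that $\|W_j\|\le\|Y\|$. By the theorems of Carleson and P.~Beurling \cite[Chapter VII]{Garnett}, there are $h_j\in H^\infty$ with $h_j(z_k)=\delta_{jk}$ and $\sup_\D\sum|h_j|<\infty$. Put $\Psi=\sum h_jW_j$. Any representative of $Yf$ agrees with $\Psi f$ at every $z_j$. By Lemma \ref{L:division} the difference lies in $B\cA^r$, so $\Psi$ is a lift.

Next let $B=B_1B_2$, and assume the claim for $B_1$ and $B_2$. Let $\Psi_1$ lift the reduction of $Y$ modulo $B_1\cA^r$. Subtracting from $Y$ the map induced by $\Psi_1$ leaves a module map into $B_1\cA^r/B\cA^r$. Division by $B_1$ identifies this space with $\cA^r/B_2\cA^r$, again by Lemma \ref{L:division}, and the resulting map has a lift $\Psi_2$. Then $\Psi_1+B_1\Psi_2$ lifts $Y$. The claim follows by induction.

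Now let $X\colon\cA_\nu(\cU)\to\cA^d/\Theta\cA^r$ be a module map. Since $L\Theta=BI_r$ and $(BI_d-\Theta L)\Theta=0$, multiplication by $L$ and by $BI_d-\Theta L$ induces module maps from $\cA^d/\Theta\cA^r$ into $\cA^r/B\cA^r$ and into $\cA^d$, respectively. Compose these with $X$. The first composition has a lift $\Psi$, by the claim. The second equals $M_\Xi$ for a bounded analytic $\Xi$.

Given $f\in\cA_\nu(\cU)$, let $g$ represent $Xf$. Then $Lg=\Psi f+Bh$ for some $h\in\cA^r$. After replacing $g$ by $g-\Theta h$ we have $Lg=\Psi f$, and therefore
$$
Bg=(BI_d-\Theta L)g+\Theta Lg=(\Xi+\Theta\Psi)f.
$$
Taking $f$ constant, we see that $\Phi=(\Xi+\Theta\Psi)/B$ is analytic. It is bounded because $B$ is a Blaschke product. For general $f$ the last display says that $g=\Phi f$, so $\Phi$ lifts $X$. This proves (1).

\smallskip

Finally, for $d=1$ condition (2) and Lemma \ref{L:necessity} give $\cM=\theta\cA_\nu$, where $\theta$ is an inner divisor of a Carleson-Newman Blaschke product. Then $\theta$ is itself such a product. Conversely, such a subspace satisfies (5) with $L=1$.
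\end{proof}

\subsection{The commutant of the compressed shift}

The subspaces of index one include all nonzero zero-based and singly generated subspaces of $\cA_\nu$. For them it is enough to lift the commutant.

\begin{theorem} \label{T:Sarason}
Let $\cM\subset\cA_\nu$ be a closed $S$-invariant subspace of index one.
\begin{enumerate}
\item Every operator commuting with $T$ has the form $PM_\varphi|_{\cM^\perp}$ with $\varphi\in H^\infty$ if and only if $\cM=B\cA_\nu$ for a Carleson-Newman Blaschke product $B$.
\item Every operator $Y$ commuting with $T$ has this form with $\|\varphi\|_\infty=\|Y\|$ if and only if $\dim\cM^\perp\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Sufficiency is contained in Theorem \ref{T:main}. Conversely, suppose that all intertwiners vanishing on $\cM$ have lifts. By the open mapping theorem they do so with a uniform constant $\kappa$, and the same is true for each $\cM_a$. The operators $S|_\cM-a$, for $a\in\D$, are bounded below, so $\dim\cM/(z-a)\cM$ does not depend on $a$. Thus each $\cM_a$ has index one.

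In view of Lemma \ref{L:necessity}, it remains to check that $X_g$ vanishes on a subspace $\cM$ of index one. Let $f,g\in\cM$. If every function in $\cM$ vanishes at $0$, the numerator in \eqref{Xg} is zero. Otherwise $z\cM=\{h\in\cM\colon h(0)=0\}$, and the numerator lies in $z\cM$. In both cases $X_gf=0$.
\end{proof}

\begin{proof}[Proof of (2)]
Sufficiency is trivial. For necessity we may assume by (1) that $\cM=B\cA_\nu$. If $\dim\cM^\perp\ge2$, write $B=B_1B_2$ with $\deg B_1=2$, and put $\varphi=zB_2$. Since $\dist(\varphi f,\cM)\le\dist(zf,B_1\cA_\nu)$, the norm of $PM_\varphi$ is at most the norm of $S^*$ on the two-dimensional space $(B_1\cA_\nu)^\perp$, which is less than one. On the other hand, every lift has the form $B_2(z+B_1h)$ with $h\in H^\infty$. If such a lift had norm less than one, then $B_1h$ would have exactly one zero by Rouch\'e's theorem, which is impossible.
\end{proof}

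\subsection{The best lifting constant}

For a proper nonzero invariant subspace $\cM$ of $\cA_\nu$, let $\kappa(\cM)\in[1,\infty]$ be the infimum of the constants $\kappa$ such that every intertwiner $X\colon\cA_\nu\to\cM^\perp$ has a lift of norm at most $\kappa\|X\|$.

\begin{theorem} \label{T:constant}
With $\rho=\rho(\cM)$ defined by \eqref{rho}, and with infinite values allowed,
\begin{equation} \label{twosided}
\frac{\rho-1}{\sqrt\nu}\le\kappa(\cM)\le1+\frac{8e\nu}{\nu-1}\,\rho\log\rho.
\end{equation}
\end{theorem}

\begin{proof}
For $d=1$, the conclusion of Lemma \ref{L:necessity}(1) is equivalent to the inequality $\gamma\le K|\theta|$. This gives the lower bound. If $\rho<\infty$, then Lemma \ref{L:necessity}(2) shows that $\cM=\theta\cA_\nu$ with $\theta$ Carleson-Newman. By Theorem \ref{T:main}, each intertwiner equals $PM_\varphi$ for some $\varphi\in H^\infty$. Its lifts form the coset $\varphi+\theta H^\infty$, so Proposition \ref{P:dist} gives the upper bound.
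\end{proof}

\subsection{Subspaces of finite codimension and Pick matrices}

\begin{theorem} \label{T:finite}
Let $\cU$ and $\cY$ be arbitrary Hilbert spaces, and let $\cM\subset\cA_\nu(\cY)$ be a closed $S$-invariant subspace of finite codimension $N\ge1$. Then every intertwiner $X\colon\cA_\nu(\cU)\to\cM^\perp$ has a lift $\Phi$ with
$$
\|\Phi\|_\infty\le\binom{N+\nu-2}{N-1}^{1/2}\|X\|.
$$
The constant is best possible for all $N$ and $\nu$.
\end{theorem}

\begin{proof}
Assume that $\|X\|\le1$. Put $\cX=\cM^\perp$ and
$$
A=S^*|_{\cM^\perp},\qquad Cx=x(0),\qquad Ex=(X^*x)(0).
$$
Since $A^k\to0$ and $\dim\cX<\infty$, the spectral radius of $A$ is less than one. Every Bergman-space function $g$ satisfies $(S^{*j}g)(0)=\beta_jg_j$. Together with $S^*X^*=X^*A$, this gives
$$
\cO_{\nu,C,A}x=x,\qquad\cO_{\nu,E,A}x=X^*x.
$$
So $(C,A)$ is observable, and $\cG_{\nu,E,A}=XX^*\le I=\cG_{\nu,C,A}$. Theorem \ref{T:gram} provides $\Phi$ with $\|\Phi\|_\infty\le\beta_{N-1}^{-1/2}$ and $M_\Phi^*|_{\cM^\perp}=X^*$, that is, $X=PM_\Phi$.

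For sharpness take $\cM=z^N\cA_\nu$ and $Xf=f(0)z^{N-1}$. Then $\|X\|=\beta_{N-1}^{1/2}$, while the coefficient of $z^{N-1}$ in every lift equals one.
\end{proof}

\begin{corollary} \label{C:Pick}
Let $z_1,\dots,z_N\in\D$ be distinct, let $w_1,\dots,w_N\in\C$, and suppose that
\begin{equation} \label{Pick}
\left[\frac{1-w_i\overline w_j}{(1-z_i\overline z_j)^\nu}\right]_{i,j=1}^N\ge0.
\end{equation}
Then there is $\varphi\in H^\infty$ with $\varphi(z_i)=w_i$ for all $i$ and $\|\varphi\|_\infty\le\binom{N+\nu-2}{N-1}^{1/2}$. No smaller constant has this property. For $\nu=2$ the constant is $\sqrt N$.
\end{corollary}

\begin{proof}
Let $\cM$ consist of the functions vanishing at the nodes, and let $p$ be an interpolating polynomial. Condition \eqref{Pick} says that $\|PM_p\|\le1$, and every lift of $PM_p$ is an interpolant. So Theorem \ref{T:finite} applies.

For sharpness, take as nodes the roots of $z^N=\varepsilon$, and let $P_\varepsilon$ be the corresponding projection. Since $S^N$ is bounded below, $P_\varepsilon$ converges in norm to the projection onto $(z^N\cA_\nu)^\perp$ as $\varepsilon\to0$. Hence $t_\varepsilon=\|P_\varepsilon S^{N-1}\|$ tends to $\beta_{N-1}^{1/2}$. The values $w_i=z_i^{N-1}/t_\varepsilon$ satisfy \eqref{Pick}. For any interpolant $\varphi$, the function $z^{N-1}-t_\varepsilon\varphi$ has at least $N$ zeros, so $\|\varphi\|_\infty\ge1/t_\varepsilon$ by Rouch\'e's theorem.
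\end{proof}

\section{Examples from interpolating and sampling sequences} \label{S:ex}

For $\cM=z^N\cA_\nu$ we have just seen that $\kappa=\beta_{N-1}^{-1/2}$. In \eqref{w} we have $e^w\le\beta_N^{-1}$ by \eqref{lower}, with equality at the origin, so $\rho=\beta_N^{-1/2}$. Thus $\kappa/\rho\to1$ as $N\to\infty$, and the order of the lower bound in \eqref{twosided} is attained. The upper bound is attained as well, in analogy with the order $\delta^{-1}\log\delta^{-1}$ in Carleson's interpolation theorem \cite[Chapter VII]{Garnett}.

\begin{proposition} \label{P:log}
For every $\nu>1$ there are $c>0$ and invariant subspaces $\cM_n\subset\cA_\nu$ such that the numbers $\rho_n=\rho(\cM_n)$ are finite, $\rho_n\to\infty$, and $\kappa(\cM_n)\ge c\rho_n\log\rho_n$.
\end{proposition}

\begin{proof}
By a theorem of Rochberg \cite{Rochberg}, there is $t<1$ such that the normalized kernels at any set of points with mutual pseudohyperbolic distances at least $t$ form a Riesz sequence in $\cA_\nu$. We take $t\ge\frac45$. Surface groups are residually finite, so there is a torsion-free cocompact Fuchsian group $\Gamma$ whose orbit $\Gamma0$ has this separation.

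Let $\Gamma'$ be the kernel of a surjection $\Gamma\to{\mathbb Z}$. An infinite cyclic cover of a compact surface has no Green function, so $\Gamma'0$ fails the Blaschke condition. Write $\Gamma'$ as an increasing union of finitely generated subgroups $\Gamma_n$. Each $\Gamma_n$ has infinite index in $\Gamma$ and no parabolic elements. Hence $R_n=\D/\Gamma_n$ is the interior of a compact bordered surface. Its Green function with pole at the image of $0$ lifts to $-\log|B_n|$, where $B_n$ is the Blaschke product with zeros $Z_n=\Gamma_n0$. Put
$$
\delta_n=|B_n'(0)|,\qquad s_n=\sum_{z\in Z_n}(1-|z|^2).
$$
Then $s_n\to\infty$. Also $\log(1/\delta_n)\le s_n$, because the nonzero points of $Z_n$ have modulus at least $\frac45$. By $\Gamma_n$-invariance of $|B_n|$, we have $(1-|z|^2)|B_n'(z)|=\delta_n$ for all $z\in Z_n$. Thus $B_n$ is interpolating, and we set $\cM_n=B_n\cA_\nu$.

\smallskip

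We first bound $\rho_n$ from above. The disk $|z|<\frac12$ embeds in $R_n$, and the Green function has flux $2\pi$ through each of its level sets. So the variation of $\arg B_n$ along the part of any level set of $|B_n|$ inside this disk is at most $2\pi$. This says that $f(\zeta)=2B_n(\zeta/2)/B_n'(0)=\zeta+\cdots$ is circumferentially mean univalent on $\D$. Such functions satisfy $|f(\zeta)|\ge|\zeta|/(1+|\zeta|)^2$ \cite[Chapter 5]{Hayman}. Hence $|B_n|\ge\delta_n/9$ on the circle $|z|=\frac14$, and by invariance on the boundary of each disk $D(z,\frac14)$ with $z\in Z_n$.

The minimum principle, applied to finite subproducts of $B_n$, extends this inequality to the complement of these disks. There $\gamma\le1\le9|B_n|/\delta_n$. Inside $D(z,\frac14)$, apply the maximum principle to $(U_zg)/(B_n\circ b_z)$ on $D(0,\frac14)$ for unit vectors $g\in\cM_n$. Altogether we obtain
\begin{equation} \label{rhon}
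\rho_n\le9(16/15)^{\nu/2}\,\delta_n^{-1}.
\end{equation}

We next bound $\kappa(\cM_n)$ from below. The kernels at $Z_n$ span $\cM_n^\perp$ and belong to a fixed Riesz sequence. Therefore $\|PM_\varphi\|\le c_1\sup_{Z_n}|\varphi|$, with $c_1$ independent of $n$. Let $F\subset Z_n$ be finite, with Blaschke product $B_F$. Choose $\varphi\in H^\infty$ equal to $B_n'/|B_n'|$ on $F$ and to zero on $Z_n\setminus F$. Every lift of $PM_\varphi$ has the same values on $Z_n$, and so has the form $(B_n/B_F)\psi$. By the residue theorem,
$$
\|\psi\|_\infty\ge\left|\frac1{2\pi i}\int_{|z|=1}\frac{\psi}{B_F}\,dz\right|
=\sum_{z\in F}\frac1{|B_n'(z)|}=\frac1{\delta_n}\sum_{z\in F}(1-|z|^2).
$$
Thus $\kappa(\cM_n)\ge s_n/(c_1\delta_n)$. By \eqref{rhon} and the inequality $s_n\ge\max\{1,\log(1/\delta_n)\}$, this is at least $c\rho_n\log\rho_n$. Finally $\kappa(\cM_n)\to\infty$, so $\rho_n\to\infty$ by \eqref{twosided}.
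\end{proof}

Our last example shows that Theorem \ref{T:Sarason} needs its hypothesis on the index. The subspace is the one constructed by Hedenmalm \cite{Hed} to exhibit index two.

\begin{proposition} \label{P:index2}
For every $\nu>1$ there is an invariant subspace $\cM\subset\cA_\nu$ of index two such that every operator $Y$ commuting with $T$ equals $PM_\varphi|_{\cM^\perp}$ for some $\varphi\in H^\infty$ with $\|\varphi\|_\infty=\|Y\|$.
\end{proposition}

\begin{proof}
For $p>1$ and $q>0$, transfer the set $\{p^j(qk+i)\colon j,k\in{\mathbb Z}\}$ from the upper half-plane to $\D$. Seip \cite{Seip} showed that there is a constant $c_\nu>0$ such that this set is sampling for $\cA_\nu$ when $q\log p<c_\nu$ and interpolating when $q\log p>c_\nu$. Choose $c_\nu/2<q\log p<c_\nu$, and split the set according to the parity of $j$. This gives disjoint interpolating sequences $Z_1$, $Z_2$ whose union is sampling.

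Let $\cN_l$ be the space of functions vanishing on $Z_l$. It is nonzero, since interpolating sequences are zero sets \cite{HKZ}; it has index one and no common zeros outside $Z_l$. The sampling inequalities give $\|f_1+f_2\|^2\asymp\|f_1\|^2+\|f_2\|^2$ for $f_l\in\cN_l$. Hence $\cM=\cN_1+\cN_2$ is closed, has index two and has no common zeros.

Let $a\in\D$. Since $\cM+(z-a)\cA_\nu=\cA_\nu$, the operator $T-a$ is surjective. Its kernel is isomorphic to $\{g\in\cM\colon g(a)=0\}/(z-a)\cM$, which has dimension one. So this kernel is spanned by a vector $x_a$ which can be chosen to depend analytically on $a$ locally. Restriction to $Z_1$ identifies $\cA_\nu/\cN_1$ with a weighted $\ell^2$ space on which $z$ acts diagonally. As $\cA_\nu/\cM$ is a quotient of this space, the vectors $x_a$ have dense span in $\cM^\perp$.

If $Y$ commutes with $T$, then $Yx_a=\varphi(a)x_a$, where $\varphi$ is analytic and $|\varphi|\le\|Y\|$. Since $\varphi-\varphi(a)\in(z-a)H^\infty$, we also have $PM_\varphi x_a=\varphi(a)x_a$. Therefore $Y=PM_\varphi|_{\cM^\perp}$, and this in turn gives $\|Y\|\le\|\varphi\|_\infty$.
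\end{proof}

\begin{thebibliography}{99}

\bibitem{Agler} J.~Agler, {\em Hypercontractions and subnormality}, J. Operator Theory {\bf 13} (1985), 203--217.

\bibitem{AM} J.~Agler and J.E.~McCarthy, {\em Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., Providence, 2002.

\bibitem{ARS} A.~Aleman, S.~Richter and C.~Sundberg, {\em Beurling's theorem for the Bergman space}, Acta Math. {\bf 177} (1996), 275--310.

\bibitem{ARS2} A.~Aleman, S.~Richter and C.~Sundberg, {\em The majorization function and the index of invariant subspaces in the Bergman spaces}, J. Anal. Math. {\bf 86} (2002), 139--182.

\bibitem{ABFP} C.~Apostol, H.~Bercovici, C.~Foias and C.~Pearcy, {\em Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I}, J. Funct. Anal. {\bf 63} (1985), 369--404.

\bibitem{BB} J.A.~Ball and V.~Bolotnikov, {\em Weighted Bergman spaces: shift-invariant subspaces and input/state/output linear systems}, Integral Equations Operator Theory {\bf 76} (2013), 301--356.

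\bibitem{BGR} J.A.~Ball, I.~Gohberg and L.~Rodman, {\em Interpolation of Rational Matrix Functions}, Birkh\"auser, Basel, 1990.

\bibitem{BTV} J.A.~Ball, T.T.~Trent and V.~Vinnikov, {\em Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. {\bf 122} (2001), 89--138.

\bibitem{BBD} S.~Barik, M.~Bhattacharjee and B.K.~Das, {\em Commutant lifting in the Schur-Agler class}, J. Operator Theory {\bf 91} (2024), 399--419.

\bibitem{DH} K.R.~Davidson and R.~Hamilton, {\em Nevanlinna-Pick interpolation and factorization of linear functionals}, Integral Equations Operator Theory {\bf 70} (2011), 125--149.

\bibitem{DPST} Deepak K.D., D.~Pradhan, J.~Sarkar and D.~Timotin, {\em Commutant lifting and Nevanlinna-Pick interpolation in several variables}, Integral Equations Operator Theory {\bf 92} (2020), Paper No.~27.

\bibitem{DS} Deepak K.D. and J.~Sarkar, {\em Commutant lifting, interpolation, and perturbations on the polydisc}, arXiv:2301.10020.

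\bibitem{DKT} R.G.~Douglas, H.-K.~Kwon and S.~Treil, {\em Similarity of $n$-hypercontractions and backward Bergman shifts}, J. London Math. Soc. {\bf 88} (2013), 637--648.

\bibitem{FR} A.~Fryntov and J.~Rossi, {\em Hyperbolic symmetrization and an inequality of Dyn'kin}, Israel Math. Conf. Proc. {\bf 15} (2001), 103--115.

\bibitem{Garnett} J.B.~Garnett, {\em Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{Hayman} W.K.~Hayman, {\em Multivalent Functions}, 2nd ed., Cambridge Univ. Press, 1994.

\bibitem{Hed} H.~Hedenmalm, {\em An invariant subspace of the Bergman space having the codimension two property}, J. Reine Angew. Math. {\bf 443} (1993), 1--9.

\bibitem{HKZ} H.~Hedenmalm, B.~Korenblum and K.~Zhu, {\em Theory of Bergman Spaces}, Springer, New York, 2000.

\bibitem{Hor} C.~Horowitz, {\em Factorization theorems for functions in the Bergman spaces}, Duke Math. J. {\bf 44} (1977), 201--213.

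\bibitem{Kulikov} A.~Kulikov, {\em Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. {\bf 32} (2022), 938--949.

\bibitem{LV} A.~Llinares and D.~Vukoti\'c, {\em Extremal problems for vanishing functions in Bergman spaces}, arXiv:2012.05091.

\bibitem{LMT} S.~Luo, S.~McCullough and G.~Tsikalas, {\em Beurling criteria for reproducing kernels}, arXiv:2607.25088.

\bibitem{MS} G.~McDonald and C.~Sundberg, {\em Toeplitz operators on the disc}, Indiana Univ. Math. J. {\bf 28} (1979), 595--611.

\bibitem{Nik} N.K.~Nikolski, {\em Treatise on the Shift Operator}, Springer, Berlin, 1986.

\bibitem{RT} J.P.G.~Ramos and P.~Tilli, {\em A Faber-Krahn inequality for wavelet transforms}, Bull. London Math. Soc. {\bf 55} (2023), 2018--2034; arXiv:2205.07998.

\bibitem{Rochberg} R.~Rochberg, {\em Interpolation by functions in Bergman spaces}, Michigan Math. J. {\bf 29} (1982), 229--236.

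\bibitem{Sarason} D.~Sarason, {\em Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. {\bf 127} (1967), 179--203.

\bibitem{Seip} K.~Seip, {\em Regular sets of sampling and interpolation for weighted Bergman spaces}, Proc. Amer. Math. Soc. {\bf 117} (1993), 213--220.

\bibitem{Shimorin} S.~Shimorin, {\em Commutant lifting and factorization of reproducing kernels}, J. Funct. Anal. {\bf 224} (2005), 134--159.

\bibitem{Sultanic} S.~Sultanic, {\em Commutant lifting theorem for the Bergman space}, Integral Equations Operator Theory {\bf 55} (2006), 573--595.

\bibitem{NF} B.~Sz.-Nagy and C.~Foias, {\em Dilatation des commutants d'op\'erateurs}, C. R. Acad. Sci. Paris S\'er. A-B {\bf 266} (1968), A493--A495.

\bibitem{Tol} V.A.~Tolokonnikov, {\em Blaschke products satisfying the Carleson-Newman condition and ideals of the algebra $H^\infty$}, J. Soviet Math. {\bf 42} (1988), 1603--1610.

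\end{thebibliography}
\end{document}
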